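\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{The McKay correspondence for all normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the orbifold $E$-function and the equivariant orbifold elliptic genus of an arbitrary normal surface, and prove the McKay correspondence for both with no hypothesis on the singularities. This extends a theorem of Waelder to the strictly log-canonical points that it excludes. At these points the perturbed invariants diverge, and we renormalize them by a local correction term. A cusp then contributes the value at zero of a partial zeta function. We also treat a class of strictly log-canonical singularities in every dimension.
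\end{abstract}

\maketitle

\section{Introduction}
When a finite group $G$ acts on a variety $X$, Hodge and Chern data of the quotient can be read either from a resolution of $X/G$ or from the fixed loci on an equivariant resolution of $X$. The McKay correspondence says that the two readings agree. For log-terminal singularities this is due to Batyrev \cite{Ba} in the case of the $E$-function, and to Borisov and Libgober \cite{BL2} in the case of the elliptic genus.

Outside the log-terminal range the defining formulas may have vanishing denominators. Veys \cite{V1} nevertheless defined the stringy $E$-function of a normal surface without strictly log-canonical points. Waelder \cite{W1} defined the orbifold invariants of the same surfaces and proved the McKay correspondence for them. The excluded points are the simple elliptic singularities, the cusps, and their quotients. They include the points at infinity of all Hilbert and Picard modular surfaces, and a remark in \cite{W1} raises the possibility of a correspondence in the simple elliptic case. Without a group action, invariants of these points were proposed in \cite[\S4]{V2}, where they depend on an auxiliary parameter, and in \cite{W2}. Neither paper proves a McKay correspondence.

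We remove the restriction. For every normal surface $X$ we define orbifold and stringy invariants, extending those of Veys and Waelder, such that
\[
E_{orb}(X,G)=E_{str}(X/G,\bar B),\qquad Ell_{orb}(X,G)=Ell(X/G,\bar B),
\]
where $\bar B$ is the branch divisor (Theorem \ref{main}). A boundary divisor and a commuting torus action are allowed. As in the smooth case, the left sides are averages, over commuting pairs $(g,h)$, of terms that depend only on $X$, $g$ and $h$. The invariants retain Poincar\'e duality and, in the Calabi--Yau case, modularity. On Baily--Borel compactifications the elliptic genus obeys Hirzebruch proportionality.

In higher dimensions our result is partial. We obtain a correspondence free of choices when the strictly log-canonical locus is closed and carries finitely many divisors of log discrepancy zero (Theorem \ref{higher}). This covers, for example, cones over Calabi--Yau manifolds. For the remaining $\Q$-Gorenstein singularities the correspondence holds for every choice of perturbation, but we do not know how to remove the choice.

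\section{Preliminaries}
\subsection{Singularities of pairs}
Varieties are complex and quasi-projective, and they are projective whenever the elliptic genus is involved. A \emph{pair} $(X,B)$ consists of a normal variety and a $\Q$-divisor with coefficients in $[0,1)$. On a surface we use Mumford's numerical pullback and impose no $\Q$-Cartier condition. In higher dimensions we assume that $K_X+B$ is $\Q$-Cartier.

Let $f:Y\to X$ be a log resolution, and let $D=\bigcup D_i$ consist of the exceptional divisors and the proper transform of $B$. The \emph{log discrepancies} $\nu_i$ are defined by
\[
K_Y+\sum(1-\nu_i)D_i=f^*(K_X+B).
\]
The pair is \emph{log-terminal} at $x$ if all $\nu_i>0$ over a neighborhood of $x$, and \emph{log-canonical} at $x$ if all $\nu_i\ge0$ there. It is \emph{strictly log-canonical} at $x$ if it is log-canonical but not log-terminal. In the notation of \cite{W1}, $\nu_i=a_i+1$ and $B=-\Delta$.

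Throughout, $G$ is a finite group acting faithfully on $X$, and $T$ is an algebraic torus, possibly trivial, whose action commutes with that of $G$. Both preserve $B$. The torus plays a role only for the elliptic genus. If $\pi:X\to X/G$ is the quotient map, the equation $K_X+B=\pi^*(K_{X/G}+\bar B)$ defines a pair $(X/G,\bar B)$. The log discrepancies of a divisor over $X$ and of its image over $X/G$ satisfy
\begin{equation}\label{ram}
\nu=e\bar\nu,
\end{equation}
where $e$ is the order of the inertia group \cite[proof of Proposition 5.20]{KM}. Hence $x$ and $\pi(x)$ belong to the same classes above.

A simple normal crossing divisor is \emph{$G$-normal} if it is $G$-invariant and the stabilizer of each point preserves each component through that point. A \emph{good resolution} is a $G\times T$-equivariant log resolution for which $D$ is $G$-normal. On a surface, blowing up a $G$-orbit of $T$-fixed points preserves goodness, and any two good resolutions are dominated by a third through such blow-ups.

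\subsection{Stringy invariants}
Let $Y$ be smooth of dimension $n$, and let $D$ be $G$-normal with $G$-invariant weights $\nu_i\neq0$. Put $w=uv$; for analytic purposes we take $w$ real and greater than $1$. For a component $W$ of $Y^g$, write the eigenvalues of $g$ on the normal bundle as $e^{2\pi i\lambda}$ with $0\le\lambda<1$. Let $\mathrm{sh}(g,W)$ be the sum of the $\lambda$, where the one belonging to the normal line of a component $D_i\supset W$ is multiplied by $\nu_i$. For $h$ commuting with $g$, set
\[
E_{g,h}(Y,\nu)=\sum_{W,J}w^{\mathrm{sh}(g,W)}E(W\cap D_J^o;h)\prod_{j\in J}\frac{w-1}{w^{\nu_j}-1}.
\]
Here $D_J^o=\bigcap_{j\in J}D_j\setminus\bigcup_{j\notin J}D_j$, the sum is over $h$-stable $W$ and $J$, and $E(\,\cdot\,;h)$ is the Hodge--Deligne polynomial with dimensions replaced by traces of $h$. Since $E(S/H)=|H|^{-1}\sum_{h\in H}E(S;h)$, Batyrev's orbifold $E$-function is $|G|^{-1}\sum_{gh=hg}E_{g,h}$.

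\subsection{Elliptic genera}
Let $\vartheta(x)=\vartheta(x,\tau)$ be the odd Jacobi theta function, and put
\[
N=-\frac{\vartheta(z)}{\vartheta'(0)},\qquad \eta=\frac{\vartheta'''(0)}{3\vartheta'(0)}.
\]
If $g$ and $h$ act on a line by $e^{2\pi i\lambda}$ and $e^{2\pi i\lambda'}$, we call $\omega=(\lambda,\lambda')\in(\Q/\Z)^2$ its \emph{character}. Define
\[
\Phi_\omega(x,\alpha)=e^{2\pi i\lambda'\alpha}\,
\frac{\vartheta'(0)\,\vartheta(x+\lambda-\lambda'\tau-\alpha)}{\vartheta(x+\lambda-\lambda'\tau)\,\vartheta(-\alpha)},
\qquad Q(x,\alpha)=x\Phi_0(x,\alpha).
\]
Taylor expansion gives
\begin{equation}\label{Q}
Q(x,\alpha)=1-\big(\alpha^{-1}+\eta\alpha+O(\alpha^3)\big)x+\big(\eta+O(\alpha^2)\big)x^2+O(x^3).
\end{equation}
After rescaling cohomology classes by $2\pi i$, the orbifold elliptic genus of \cite{BL2} is $|G|^{-1}\sum_{gh=hg}Ell_{g,h}$, where
\[
Ell_{g,h}(Y,\nu)=N^n\sum_{W}\int_W\prod_{TW}Q(x,z)\prod_{\mathcal N_W}\Phi_\omega(x,z)
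\prod_i\frac{\Phi_{\omega_i}(D_i,\nu_iz)}{\Phi_{\omega_i}(D_i,z)}.
\]
The sum is over the components $W$ of $Y^{g,h}$. The first two products are over the Chern roots of $TW$ and of the character summands of the normal bundle $\mathcal N_W$. The character $\omega_i$ is that of the normal line to $D_i$ if $W\subset D_i$, and is $0$ otherwise. We use $T$-equivariant classes, so $Ell_{g,h}$ also depends on $\vec t\in\operatorname{Lie}T$. The variable $z$ is taken generic.

We write $\I$ for either $E$ or $Ell$. We call $\I_{g,h}$ a \emph{sector}, and put $\I_{orb}=|G|^{-1}\sum_{gh=hg}\I_{g,h}$ and $\I=\I_{1,1}$. Components of weight $1$ have no effect on a sector.

\subsection{The log-terminal McKay correspondence}
A morphism $\mu:(Y,D,\nu)\to(Z,\Delta,\bar\nu)$ of smooth varieties with weighted simple normal crossing divisors is \emph{crepant} if
\[
K_Y+\sum(1-\nu_i)D_i=\mu^*\Big(K_Z+\sum(1-\bar\nu_k)\Delta_k\Big).
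\]
We use the known theory in the following form.

\begin{prop}\label{klt}
Let $\mu$ be proper, crepant and $T$-equivariant, with $D$ $G$-normal and all weights positive and rational.
\begin{enumerate}
\item If $\mu$ is the blow-up of a $G$-orbit on a surface $Z$ on which $\Delta$ is $G$-normal, then $\I_{g,h}(Y,\nu)=\I_{g,h}(Z,\bar\nu)$.
\item In any dimension, if $\mu$ is $G$-invariant and $Y/G\to Z$ is birational, then $\I_{orb}(Y,\nu,G)=\I(Z,\bar\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
For the elliptic genus, (1) is the blow-up formula of \cite[\S3]{BL2}, which is proved there one pair $(g,h)$ at a time, and (2) is \cite[Theorem 5.3]{BL2}. For the equivariant theory see \cite{W3}. The equivariant statements also follow by applying the two results of \cite{BL2}, which are identities of homology classes, to finite-dimensional approximations of the Borel construction. For the $E$-function, (2) is the theorem of \cite{Ba}, extended to pairs by \cite[Theorem 1.3]{Yas}. We check both parts directly for surfaces, since we need the individual sectors.

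For $0\le\lambda<1$ put
\begin{equation}\label{phiE}
\phi_\lambda(\nu)=\frac{(w-1)w^{\lambda\nu}}{w^\nu-1}=(w-1)\sum_{x>0,\ x\in-\lambda+\Z}w^{-\nu x}.
\end{equation}
At a point fixed by $g$ and $h$, diagonalize them in coordinates whose axes include the branches of the divisor. Give the other axes weight $1$. The point contributes $\phi_{\lambda_1}(\nu_1)\phi_{\lambda_2}(\nu_2)$, a sum over points $(x_1,x_2)$ of the open quadrant. After blowing up, the parts $x_1>x_2$ and $x_1<x_2$ are the contributions of the two points where the exceptional curve meets the axes. The part $x_1=x_2$ is the contribution of the remaining $\C^*$, which is fixed by $g$ exactly when $\lambda_1=\lambda_2$. A point not fixed by both $g$ and $h$ contributes nothing, before or after blowing up. This proves (1).

For (2), part (1) lets us assume that $\Delta$ contains the branch locus of the normalization of $Z$ in $\C(Y)$, that $Y$ is the minimal resolution of this normalization, and that $D=\mu^{-1}\Delta$. Over $Z\setminus\Delta$ the action is free. Over $\Delta_k^o$, with inertia of order $e$, the orbifold contribution is
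\[
E(\Delta_k^o)\sum_{j=0}^{e-1}\phi_{j/e}(e\bar\nu_k)=E(\Delta_k^o)\phi_0(\bar\nu_k).
\]
Over a node of $\Delta$ the map is locally toric. It is given by a sublattice $L\subset\Z^2$ and a subdivision of the quadrant, and the local group is $\Z^2/L$. An element of this group contributes the sum of $(w-1)^2w^{-\bar\nu_1x_1-\bar\nu_2x_2}$ over the points of one coset of $L$ in the open quadrant. The total is $\phi_0(\bar\nu_1)\phi_0(\bar\nu_2)$.
\end{proof}

\subsection{Passing beyond log-terminal singularities}
Following \cite{BL1,V2,W1}, we replace $\nu_i$ by $\nu_i+\varepsilon b_i$, where $P=\sum b_iD_i$ is an invariant effective $\Q$-divisor with $b_i>0$ whenever $\nu_i\le0$. We call such a $P$ a \emph{perturbation}. The sectors become meromorphic functions of $\varepsilon$. We write $\FP$ for the \emph{finite part}, the constant term of the Laurent series at $\varepsilon=0$. It is unchanged by rescaling $\varepsilon$. Expanding in $\varepsilon\log w$ shows that the finite part of an $E$-sector is a rational function of $u$, $v$ and a root of $w$.

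\begin{lem}\label{cont}
\begin{enumerate}
\item Proposition \ref{klt} holds for arbitrary rational weights, as an identity of meromorphic functions of $\varepsilon$, if we perturb them by perturbations $\bar P$ on $Z$ and $P=\mu^*\bar P$ on $Y$.
\item If $P=\sum P_k$ with disjoint supports, then $\FP\I_{g,h}(Y,\nu+\varepsilon b)$ is unchanged when $P$ is replaced by an invariant divisor $\sum c_kP_k$ with $c_k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map remains crepant, and all weights are positive for large rational $\varepsilon$. These values of $\varepsilon$ have accumulation points.

(2) It suffices to write the sector as a sum of terms, each involving at most one $P_k$. For $E$, each stratum meets at most one of the supports. For $Ell$, let $\Pi_k$ be the product of the factors indexed by the components of $P_k$. If $W\subset\Supp P_k$, then $\Pi_l=1$ on $W$ for $l\ne k$. If $W$ lies in none of the supports, then $\Pi_k-1$ is in the ideal generated by the components of $P_k$, so that $\prod\Pi_k=1+\sum(\Pi_k-1)$.
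\end{proof}

Waelder uses \emph{null-perturbations}, for which $b_i\neq0$ and $P\cdot D_i=0$ whenever $\nu_i=0$, and takes the limit as $\varepsilon\to0$. On the minimal log resolution of a cusp, negative definiteness rules out such a $P$. Moreover the perturbed $E$-function has a double pole, and its finite part depends on $P$. We will see that this dependence is measured exactly by the numbers $P\cdot D_i/b_i$.

\subsection{Outline}
Section \ref{bal} introduces the perturbations that replace null-perturbations. Section \ref{loc} isolates the local factors of the sectors and proves a distribution relation for them. Section \ref{orb} contains the definition of the invariants, the McKay correspondence, closed formulas and examples. Until Section \ref{hd}, $X$ is a surface.

\section{Balanced divisors on normal surfaces}\label{bal}
Fix a good resolution $f:Y\to X$, and let $A=\sum\nu_iD_i$, summed over the exceptional curves. If $\Theta$ is the proper transform of $B$ plus the reduced exceptional divisor, then
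\[
K_Y+\Theta=f^*(K_X+B)+A.
\]
There is a unique Zariski decomposition into exceptional $\Q$-divisors,
\[
A=-F+R,\qquad R\ge0,\quad F\cdot R=0,\quad F\cdot D_i\le0\ \text{ for all exceptional }D_i.
\]
Indeed, $R$ is the effective exceptional divisor nearest to $A$ for the negative of the intersection form. By the negativity lemma \cite[Lemma 3.39]{KM}, the coefficients of $F$ over a given point are all zero or all positive. Since $F\ge-A$, they are positive over each point that is not log-canonical. Over such a point a curve with $\nu_i=0$ therefore lies in $\Supp R$, and so
\begin{equation}\label{null}
F\cdot D_i=0.
\end{equation}
Perturbing by $F$ is the idea behind Veys' stringy zeta function \cite{V2}, whose variable is $1-\varepsilon$.

\begin{defn}
An \emph{lc curve} is a curve $D_i$ with $\nu_i=0$ lying over a strictly log-canonical point. An \emph{lc node} is a point where two lc curves meet. A $G$-invariant exceptional $\Q$-divisor $P=\sum b_iD_i$ is \emph{balanced} if:
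\begin{enumerate}
\item $P=F$ over each point that is not log-canonical;
\item $b_i>0$ for each lc curve;
\item $P\cdot D_i=0$ for every other exceptional curve over a log-canonical point.
\end{enumerate}
With $e_i$ the order of the inertia group of $D_i$, the \emph{defect} of $P$ is
\[
\delta_G(P)=\frac1{|G|}\sum_{D_i\ \mathrm{lc}}e_i^2\,\frac{P\cdot D_i}{b_i}.
\]
We write $\delta(P)$ when $G$ is trivial.
\end{defn}

Any invariant choice of positive rational coefficients on the lc curves extends uniquely to a balanced divisor, by negative definiteness. The result is effective by the negativity lemma, so it is a perturbation.

\begin{lem}\label{structure}
\begin{enumerate}
\item If an lc curve $D_i$ meets a component $D_j$ with $\nu_j\ne0$, then $b_j/b_i$ is the same for all balanced divisors.
\item An lc curve contains at most two lc nodes. If it contains any, it is rational.
\item If $X$ is projective and there is an lc node, then $T$ acts trivially.
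\end{enumerate}
\end{lem}

\begin{proof}
Work over a neighborhood of a strictly log-canonical point $x$. There $A$ is effective and numerically equivalent to $K_Y+\Theta$ over $X$. The relative minimal model program for $K_Y+\Theta$ contracts only curves in $\Supp A$. By the negativity lemma it contracts all of them. Let $\rho:Y\to Y'$ be the result and $\Theta'=\rho_*\Theta$. Then
\[
\rho^*(K_{Y'}+\Theta')=K_Y+\sum(1-\nu_i)D_i.
\]
The map $\rho$ is an isomorphism near the lc nodes, and $(Y',\Theta')$ is purely log-terminal away from their images. Hence $\lfloor\Theta'\rfloor$, which is the image of the union of the lc curves, is smooth away from those images \cite[Proposition 5.51]{KM}.

It follows that each connected component of $\Supp A$ meets at most one lc curve $D_i$. The equations $P\cdot D_j=0$ on this component express its coefficients as fixed multiples of $b_i$. If $D_j$ is not exceptional, then $b_j=0$. This proves (1).

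Adjunction on $Y'$ \cite[\S4.1]{Ko} gives $2g(D_i)-2+\deg\mathrm{Diff}=0$ for an lc curve $D_i$. The different is effective, with coefficient $1$ at the lc nodes and less than $1$ elsewhere. This proves (2). It also shows that if $D_i$ contains exactly one lc node, the support of the different has at least three points.

For (3), suppose that some $\C^*\subset T$ acts nontrivially. It fixes $x$ and preserves each lc curve. Let $C$ be a connected component of the union of the lc curves over $x$ that contains a node. A curve of $C$ with one node has three fixed points, so it is fixed pointwise. A curve with two nodes is either fixed pointwise or has no other fixed points. Hence the restriction to $C$ of a moment map attains its maximum and its minimum at nodes.

At such a node both tangent directions of $Y$ lie along $C$, so the two weights do not have opposite signs. The two nodes therefore lie on the source and the sink of $Y$. Each of these fixed components is the node itself or a curve of $C$. So both limits of a general orbit in $X$ equal $x$. An invariant affine neighborhood of $x$, which exists by Sumihiro's theorem, would then contain a complete curve. This is a contradiction.
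\end{proof}

\begin{prop}\label{pull}
Let $Z$ be a good resolution of $(X,B)$ or of $(X/G,\bar B)$. Let $Y$ be a good resolution of $(X,B)$ for which the induced map $\mu:Y\to Z$ is a morphism. If $\bar P$ is balanced on $Z$, then $P=\mu^*\bar P$ is balanced. In the case of the quotient, $\delta_G(P)=\delta(\bar P)$.
\end{prop}

\begin{proof}
Bars denote objects on $Z$. Mumford's pullback commutes with $\mu^*$, so $\mu$ is crepant. The coefficient of an exceptional curve in $A-\mu^*\bar A$ is a positive multiple of a log discrepancy of the log-canonical pair $(Z,\bar\Theta)$. It is therefore nonnegative. By \eqref{ram} it vanishes if the curve is not contracted by $\mu$. The projection formula now shows that
\[
A=-\mu^*\bar F+\big(\mu^*\bar R+A-\mu^*\bar A\big)
\]
is the Zariski decomposition. Thus $F=\mu^*\bar F$.

Let $D_i$ be exceptional over a log-canonical point. If $\nu_i=0$, then $\mu(D_i)$ lies on an lc curve of $Z$, because all other weights nearby are positive. Hence $b_i>0$. If $\nu_i\ne0$, then $\mu_*D_i$ is zero or a multiple of an exceptional curve that is not lc. Hence $P\cdot D_i=0$, and $P$ is balanced.

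Curves contracted by $\mu$ do not contribute to $\delta_G(P)$. Suppose that $D_i$ maps onto an lc curve $\Delta_k$ with degree $d$ and inertia of order $e$. Then $b_i=e\bar b_k$ and $P\cdot D_i=d\,\bar P\cdot\Delta_k$. There are $|G|/(ed)$ such curves, so together they contribute $\bar P\cdot\Delta_k/\bar b_k$.
\end{proof}

\section{Local factors and distribution relations}\label{loc}
For a character $\omega=(\lambda,\lambda')$ we define a local factor $\phi_\omega(\nu)$. For the $E$-function it is the function $\phi_\lambda(\nu)$ of \eqref{phiE}. For the elliptic genus it is $N$ times the constant term of $\Phi_\omega(x,\nu z)$ at $x=0$. In both cases $\phi_\omega$ has a simple pole at $\nu=0$, with residue independent of $\omega$. Let $\kappa_\omega$ be the product of the coefficients of $\nu^{-1}$ and $\nu$ in $\phi_\omega(\nu)$. For the $E$-function,
\[
\kappa_\omega=\tfrac12(w-1)^2\big(\lambda^2-\lambda+\tfrac16\big),\qquad\kappa_0=\tfrac1{12}(w-1)^2.
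\]
For the elliptic genus, \eqref{Q} gives $\kappa_0=\eta N^2$.

\begin{lem}\label{dist}
We have $\kappa_{-\omega}=\kappa_\omega$, and $\sum_{m\omega=0}\kappa_\omega=\kappa_0$ for every $m\ge1$.
\end{lem}

\begin{proof}
The first claim is clear for $E$. For $Ell$ it follows from $\Phi_{-\omega}(-x,-\alpha)=-\Phi_\omega(x,\alpha)$. The second claim follows by comparing the coefficients of $\nu$ in
\[
\sum_{m\omega=0}\phi_\omega(m\nu)=m\,\phi_0(\nu).
\]
For $E$ this identity is a geometric sum. For $Ell$ it is the constant term in $x$ of the classical relation
\[
\sum_{m\omega=0}\Phi_\omega(x,m\alpha)=m\,\Phi_0(mx,\alpha).
\]
To verify the relation, note that both sides are invariant under $x\mapsto x+1/m$ and are multiplied by $e^{-2\pi i\alpha}$ under $x\mapsto x-\tau/m$. Modulo these translations each side has a single pole, which is simple, at $0$, with residue $1$. For generic $\alpha$ the difference is thus a holomorphic section of a nontrivial line bundle of degree zero, and it vanishes.
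\end{proof}

\begin{lem}\label{shape}
If $T$ acts trivially, then
\[
\I_{g,h}(Y,\nu)=c+\sum_i\chi_i(\nu_i)+\sum_{p}\phi_{\omega_i}(\nu_i)\phi_{\omega_j}(\nu_j).
\]
Here $c$ is independent of $\nu$, and each $\chi_i$ is a meromorphic function of one variable, regular at nonzero rational numbers. The last sum is over the nodes $p\in D_i\cap D_j$ fixed by $g$ and $h$, and $\omega_i,\omega_j$ are the characters of the normal lines to $D_i,D_j$ at $p$.
\end{lem}

\begin{proof}
For $E$, these are the terms with $|J|=0$, $1$ and $2$.

For $Ell$, fix $W$. If $W\subset D_i$, the denominator of the $i$th factor cancels against a factor from $\mathcal N_W$. What remains is $N^{-1}\phi_{\omega_i}(\nu_i)+O(D_i)$. If $W\not\subset D_i$, the $i$th factor is
\[
1+N^{-1}\big(\phi_0(\nu_i)-\phi_0(1)\big)D_i+O(D_i^2).
\]
A term of degree $\dim W$ can thus involve two weights $\nu_i,\nu_j$ in only three ways: $W$ is a point of $D_i\cap D_j$, or $W$ is one of the two curves, or $W=Y$. In each case, modulo terms involving at most one weight, we get one copy of $\phi_{\omega_i}(\nu_i)\phi_{\omega_j}(\nu_j)$ for each point of $W\cap D_i\cap D_j$. By $G$-normality, the fixed component through a fixed node is always of one of these three kinds.
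\end{proof}

\section{Orbifold invariants and the McKay correspondence}\label{orb}
For an lc curve $D_i$ and a commuting pair $(g,h)$, define $\kappa_i(g,h)$ as follows.
\begin{itemize}
\item If $g$ and $h$ fix $D_i$ pointwise, it is $\kappa_0$.
\item If $g$ and $h$ fix an lc node $p\in D_i$, it is $\kappa_\omega$, where $\omega$ is the character of $T_pD_i$.
\item If neither case applies, it is $0$.
\end{itemize}
The first two rules agree when both apply. In the second case $g$ and $h$ preserve $D_i$, by $G$-normality. If $D_i$ has another lc node, Lemma \ref{structure}(2) shows that they fix it too and act there with character $-\omega$. By Lemma \ref{dist} the choice of node does not matter.

\begin{defn}\label{def}
Choose a good resolution and a balanced divisor $P=\sum b_iD_i$. Set
\begin{equation}\label{sector}
\I_{g,h}(X,B)=\FP\,\I_{g,h}(Y,\nu+\varepsilon b)-\sum_{D_i\ \mathrm{lc}}\kappa_i(g,h)\frac{P\cdot D_i}{b_i},
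\end{equation}
and $\I_{orb}(X,B,G)=|G|^{-1}\sum_{gh=hg}\I_{g,h}(X,B)$. For trivial $G$ we write $E_{str}(X,B)$ and $Ell(X,B)$.
\end{defn}

\begin{prop}\label{well}
The sector \eqref{sector} is independent of $P$, of $Y$, and of the finite group containing $g$ and $h$. Moreover,
\begin{equation}\label{total}
\I_{orb}(X,B,G)=\FP\,\I_{orb}(Y,\nu+\varepsilon b,G)-\kappa_0\,\delta_G(P).
\end{equation}
\end{prop}

\begin{proof}
\emph{Independence of $P$.} Suppose first that $T$ acts trivially, or that $\I=E$. We examine the terms in Lemma \ref{shape}, and call a quantity constant if it is independent of $P$.

Over points that are not log-canonical, $P$ does not vary. The finite part of $\chi_i(\nu_i+\varepsilon b_i)$ is constant, because $b_i\ne0$ when $\nu_i=0$. A node with both weights nonzero also gives a constant. At a node where an lc curve $D_i$ meets a component $D_j$ with $\nu_j\ne0$, the finite part depends only on $b_j/b_i$. It is constant by Lemma \ref{structure}(1).

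There remain the lc nodes $p\in D_i\cap D_j$ fixed by $g$ and $h$. At such a node,
\[
\FP\,\phi_{\omega_i}(\varepsilon b_i)\phi_{\omega_j}(\varepsilon b_j)
=\text{constant}+\kappa_{\omega_j}\frac{b_j}{b_i}+\kappa_{\omega_i}\frac{b_i}{b_j}.
\]
The normal line to $D_j$ at $p$ is $T_pD_i$, so $\kappa_{\omega_j}=\kappa_i(g,h)$. The lc nodes on a given curve are either all fixed or all moved, and if they are moved then $\kappa_i(g,h)=0$. Consequently
\[
\FP\,\I_{g,h}(Y,\nu+\varepsilon b)=\text{constant}+\sum_{D_i\ \mathrm{lc}}\kappa_i(g,h)\sum_{p}\frac{b_{j(p)}}{b_i},
\]
where $p$ runs over all lc nodes on $D_i$, and $D_{j(p)}$ is the other branch at $p$. On the other hand, Lemma \ref{structure}(1) gives
\[
\frac{P\cdot D_i}{b_i}=\text{constant}+\sum_p\frac{b_{j(p)}}{b_i}.
\]
So \eqref{sector} is constant.

If $T$ acts nontrivially, there are no lc nodes, by Lemma \ref{structure}(3). The union of the lc curves over a point is connected \cite[Theorem 5.48]{KM}, so it is a single curve. Thus $P$ is unique up to a positive factor over each strictly log-canonical point. These factors do not affect the ratios $P\cdot D_i/b_i$. By Lemma \ref{cont}(2) they do not affect the finite part.

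\emph{Independence of $Y$.} Blow up an orbit and pull back $P$. The new divisor is balanced by Proposition \ref{pull}, and the finite part is unchanged by Lemma \ref{cont}(1). The new curves have intersection number zero with the pullback of $P$. An old lc curve keeps the same value of $P\cdot D_i/b_i$. Its set of lc nodes is also unchanged, since a new curve meeting it is lc exactly when the center was an lc node. Hence the correction term is unchanged.

\emph{Independence of $G$.} A good resolution and a balanced divisor for $G$ also serve for the subgroup $\langle g,h\rangle$.

Finally, \eqref{total} follows from
\[
\sum_{gh=hg}\kappa_i(g,h)=e_i^2\kappa_0.
\]
If $D_i$ has no lc node, this holds because its inertia group is cyclic of order $e_i$. Suppose that it has an lc node $p$. Only pairs in the stabilizer $G_p$ contribute. This group acts faithfully and diagonally on $T_pY$, so it is abelian. Its action on $T_pD_i$ has the inertia group as kernel, and a cyclic image of some order $m$. The sum is therefore $e_i^2\sum_{m\omega=0}\kappa_\omega$, and Lemma \ref{dist} applies.
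\end{proof}

\begin{rmk}
The coefficient $\kappa_0$ in \eqref{total} is forced. At a cusp resolved by two curves,
\[
\delta(P)=D_1^2+D_2^2+2\Big(\frac{b_1}{b_2}+\frac{b_2}{b_1}\Big)
\]
is not constant. No other multiple of the defect can therefore cancel the dependence on $P$.
\end{rmk}

\subsection{Singular McKay correspondence}

\begin{thm}\label{main}
Let $X$ be any normal surface and $B$ a $\Q$-divisor with coefficients in $[0,1)$. Let a finite group $G$ act faithfully on $(X,B)$, commuting with the action of a torus $T$. Then
\[
E_{orb}(X,B,G;u,v)=E_{str}(X/G,\bar B;u,v)
\]
and, for projective $X$,
\[
Ell_{orb}(X,B,G;\vec t,z,\tau)=Ell(X/G,\bar B;\vec t,z,\tau).
\]
For log-terminal pairs these are the invariants of \cite{Ba,BL2}. If $B=0$ and $X$ has no strictly log-canonical points, they are the invariants of \cite{W1}.
\end{thm}

\begin{proof}
Choose a good resolution $Z$ of $(X/G,\bar B)$, and then a good resolution $Y$ of $(X,B)$ that maps to it:
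\[
\begin{CD}
Y @>\mu>> Z\\
@VVV @VVV\\
X @>\pi>> X/G.
\end{CD}
\]
Let $\bar P$ be balanced on $Z$. By Proposition \ref{pull}, $P=\mu^*\bar P$ is balanced and $\delta_G(P)=\delta(\bar P)$. Lemma \ref{cont}(1) gives
\[
\I_{orb}(Y,\nu+\varepsilon b,G)=\I(Z,\bar\nu+\varepsilon\bar b).
\]
Take finite parts and apply \eqref{total} to both sides. This proves the two identities.

For a log-terminal pair, $P=0$. If there are no strictly log-canonical points, then $P=F$ and there is no correction term. By \eqref{null}, $F$ is a null-perturbation on every resolution, in particular on the admissible resolutions used in \cite{W1}. Its finite part is then the limit by which the invariants are defined there. The same applies to the quotient.
\end{proof}

The new invariants have the formal properties familiar from the log-terminal case. We state them for trivial $G$ and $T$. By Theorem \ref{main} they carry over to $E_{orb}$ and $Ell_{orb}$.

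\begin{prop}
Let $(X,B)$ be a projective surface pair, and put $y=e^{2\pi iz}$.
\begin{enumerate}
\item $E_{str}(X,B;u,v)=(uv)^2E_{str}(X,B;u^{-1},v^{-1})$.
\item $Ell(X,B;z,\tau)\to y^{-1}E_{str}(X,B;y,1)$ as $\tau\to i\infty$.
\item Suppose that $K_X+B$ is numerically trivial, and let $m$ be a common denominator of the $\nu_i$. Then $Ell(X,B)$ transforms as a Jacobi form of weight $0$ and index $1$ under $SL_2(\Z)\ltimes(m\Z)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The identities (1) and (2) hold for positive weights \cite{Ba,BL1}, and hence for the perturbed invariants as meromorphic functions of $\varepsilon$. The convergence in (2) is uniform on a small circle around $\varepsilon=0$. So both identities pass to finite parts. The correction terms satisfy them as well. Indeed $(w-1)^2$ is self-dual, and
\[
\eta N^2\to-\tfrac13\sin^2\pi z=\frac{(y-1)^2}{12y}.
\]

For (3), recall that $N^2$ has weight $-2$ and index $1$. We may take finite parts in $s=\varepsilon z$. The perturbed genus is $N^2\int_Y\Psi$, where
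\[
\Psi=\prod_{TY}Q(x,z)\prod_i\frac{Q(D_i,\nu_iz+sb_i)}{Q(D_i,z)}.
\]
By hypothesis $c_1(Y)+\sum(\nu_i-1)D_i=0$. Also $Q(x,\alpha+1)=Q(x,\alpha)$ and $Q(x,\alpha+\tau)=e^{2\pi ix}Q(x,\alpha)$. For fixed $s$, the class $\Psi$ is therefore periodic in $z$ with periods $m$ and $m\tau$. So is $Ell(X,B)/N^2$.

Now replace $\vartheta$ by the Weierstrass function $\sigma(x)=e^{-\eta x^2/2}\vartheta(x)/\vartheta'(0)$. This multiplies $Q(x,\alpha)$ by $e^{\eta x\alpha}$, and so replaces $\Psi$ by $\Psi^\sigma=e^{\eta sP}\Psi$. By \eqref{Q}, the degree one part of $\Psi$ is $-\sum_{\nu_i=0}D_i/(sb_i)+O(1)$. Using \eqref{null}, we get
\[
\FP\int_Y\Psi^\sigma=\FP\int_Y\Psi-\eta\,\delta(P)=Ell(X,B)/N^2.
\]
The left side is a function of $z$ and the period lattice, homogeneous of degree $-2$. It therefore has weight $2$.
\end{proof}

\subsection{Closed formulas}
The Gorenstein strictly log-canonical points are of two kinds. A simple elliptic point is resolved by an elliptic curve of self-intersection $-d$. A cusp is resolved by a cycle of $r\ge2$ smooth rational curves of self-intersections $-m_1,\dots,-m_r$. In both cases all $\nu_i=0$.

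\begin{prop}\label{closed}
Suppose that $B=0$ and that all singular points of $X$ are of these two kinds. Let $Y$ be a resolution as just described, and let $U$ be the smooth locus of $X$. Then
\begin{align*}
E_{str}(X)=E(U)&+\sum_{\text{cusps}}\frac{(w-1)^2}{12}\sum_{i=1}^r(m_i-3)\\
&+\sum_{\text{simple elliptic}}\Big(\frac d{12}(w-1)^2-\frac12(w-1)(1-u)(1-v)\Big).
\end{align*}
If $\xi_1,\xi_2$ are the Chern roots of $T_Y(-\log D)$, then
\[
Ell(X)=\int_Y\prod_{k=1}^2\frac{\xi_k\,\vartheta(\xi_k-z)}{\vartheta(\xi_k)}.
\]
\end{prop}

\begin{proof}
Use $(e^s-1)^{-1}=s^{-1}-\frac12+\frac s{12}+\cdots$. An elliptic curve has finite part $-\frac12(w-1)(1-u)(1-v)$ and defect $-d$. For a cusp, put $S=\sum_i(b_i/b_{i+1}+b_{i+1}/b_i)$, with indices modulo $r$. The $r$ open curves and the $r$ nodes have total finite part
\[
(w-1)^2\Big(-\frac r2+\frac r4+\frac S{12}\Big),
\]
and the defect is $S-\sum m_i$. This gives the first formula.

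In $K$-theory, $T_Y=T_Y(-\log D)+\sum(\mathcal O(D_i)-\mathcal O)$. So the perturbed elliptic genus is
\[
N^2\int_Y\prod_kQ(\xi_k,z)\prod_iQ(D_i,\varepsilon b_iz).
\]
The mixed terms vanish because $(K_Y+D)\cdot D_i=0$. By \eqref{Q}, the degree two part of the second product has finite part $\eta\,\delta(P)$, which the correction term cancels.
\end{proof}

\begin{rmk}
Suppose that $(m_1,\dots,m_r)$ is the primitive period of the continued fraction attached to a narrow ideal class $\mathfrak C$ of a real quadratic field. Then
\[
\frac1{12}\sum(m_i-3)=\zeta(0,\mathfrak C);
\]
see \cite{Za} or \cite[Theorem 4.1.1]{Yam}. The cusp thus contributes $(uv-1)^2\zeta(0,\mathfrak C)$. The way the ratios $b_j/b_i$ combine into intersection numbers in Proposition \ref{well} is modeled on the evaluation of these zeta values by Shintani \cite{Sh} and Zagier. See \cite{GP} for its toric interpretation.
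\end{rmk}

\begin{rmk}
At strictly log-canonical points our elliptic genus differs from the one in \cite{W2}. For the cone over a plane cubic, the latter leads to the stringy Euler number $-3$ mentioned in \cite{W1}. Proposition \ref{closed} gives $0$.
\end{rmk}

\subsection{Examples}

\begin{cor}
Let $U$ be a Hilbert or Picard modular surface defined by a neat arithmetic group, and let $X$ be its Baily--Borel compactification. Let $M$ be $\Proj^1\times\Proj^1$ or $\Proj^2$, respectively. Then
\[
Ell(X)=\frac{e(U)}{e(M)}\,Ell(M).
\]
\end{cor}

\begin{proof}
The singular points of $X$ are cusps or simple elliptic points. By \cite{Mu}, the Chern numbers of $T_Y(-\log D)$ are proportional to those of $M$. The second Chern number is $e(U)$. Now apply Proposition \ref{closed}.
\end{proof}

Here is a direct check of Theorem \ref{main} at a cusp. Let $v_0,v_1$ be a basis of $\Z^2$, and define $v_k$ by $v_{k-1}+v_{k+1}=4v_k$. Take a suitable neighborhood of the boundary in the toric surface with these rays, and divide by the shift $v_k\mapsto v_{k+r}$. This resolves the cusp with cycle $(4,\dots,4)$.

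Since $v_k+v_{k+1}$ is independent of $k$ modulo $2$, the point $\frac12(v_0+v_1)$ of the torus defines an involution $g$ of the cusp. Its fixed points are the $r$ nodes, where it acts by $-1$. The identity contributes $\frac r{12}(w-1)^2$ to $E_{orb}$. The function $\phi_{1/2}$ has no constant term, so by \eqref{sector} the element $g$ contributes
\[
-\kappa_{(1/2,0)}\sum_iD_i^2=-\frac r6(w-1)^2.
\]
The total is $-\frac r{12}(w-1)^2$. The quotient is resolved by adding the rays $\frac12(v_k+v_{k+1})$, and its cycle is $(3,2)$ repeated $r$ times. Proposition \ref{closed} again gives $-\frac r{12}(w-1)^2$.

\subsection{Higher dimensions}\label{hd}
Now let $(X,B)$ be a projective pair of any dimension, with $K_X+B$ $\Q$-Cartier. By a perturbation we mean an invariant effective $\Q$-Cartier divisor $P$, on an equivariant projective birational model of $X$, in which every divisor of log discrepancy $\le0$ has positive multiplicity. Any nonzero invariant ideal that vanishes on the non-log-terminal locus gives one.

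Choose an equivariant log resolution on which $P$ is supported in a $G$-normal divisor $D$. We write $\I_{orb}(X,B,G;\varepsilon P)$ for the resulting function $\I_{orb}(Y,\nu+\varepsilon b,G)$. It does not depend on the resolution, since for large rational $\varepsilon$ it is the invariant of a pair with positive weights.

Let $X^\circ$ be the open set on which $(X,B)$ is log-canonical, and consider the following condition.
\begin{itemize}
\item[$(*)$] Only finitely many divisors of log discrepancy zero have center meeting $X^\circ$, and these centers are contained in $X^\circ$.
\end{itemize}
By \eqref{ram}, this condition passes to the quotient.

\begin{thm}\label{higher}
With no hypothesis on the singularities, every perturbation $\bar P$ of $(X/G,\bar B)$ satisfies
\begin{equation}\label{mero}
\I_{orb}(X,B,G;\varepsilon\pi^*\bar P)=\I(X/G,\bar B;\varepsilon\bar P).
\end{equation}
If $(*)$ holds, there is a perturbation $P_X$, determined by $(X,B)$ alone, such that
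\[
\FP\,\I_{orb}(X,B,G;\varepsilon P_X)=\FP\,\I(X/G,\bar B;\varepsilon P_{X/G})
\]
for every $G$. It is zero when $(X,B)$ is log-terminal.
\end{thm}

\begin{proof}
The identity \eqref{mero} is Lemma \ref{cont}(1). Assume $(*)$.

By Odaka and Xu \cite{OX}, there is a unique projective birational morphism $\rho:X^c\to X$ such that $(X^c,\Theta^c)$ is log-canonical and $K_{X^c}+\Theta^c$ is $\rho$-ample. Here $\Theta^c$ is the transform of $B$ plus the reduced exceptional divisor. The morphism is an isomorphism over $X^\circ$. As in \cite{V2}, we use the divisor
\[
F=\rho^*(K_X+B)-K_{X^c}-\Theta^c.
\]
By the negativity lemma, $F$ is effective and its support contains every fiber that it meets. Hence $\Supp F=\rho^{-1}(X\setminus X^\circ)$.

Over $X^\circ$, take a $\Q$-factorial divisorially log-terminal modification $X'$ \cite[Theorem 1.34]{Ko}. Let $S_1,\dots,S_k$ be its exceptional divisors and $B'$ the transform of $B$. The $S_j$ are pairwise disjoint, since an intersection would produce infinitely many divisors of log discrepancy zero. So $(X',B'+\sum S_j)$ is purely log-terminal, and the $S_j$ are all the divisors in $(*)$. Their centers are disjoint, by connectedness \cite[Theorem 5.48]{KM}.

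The pair $(X',B'+\frac12\sum S_j)$ is log-terminal, and its log canonical class is $-\frac12\sum S_j$ over $X^\circ$. By \cite{BCHM} it has a relative canonical model, on which $-\sum S_j$ is relatively ample. No $S_j$ is contracted on this model. Otherwise the model would equal $X$ near the center of $S_j$, and $(X,B)$ would be log-terminal there. Near that center, the model is thus the unique one that extracts exactly $S_j$ and has $-S_j$ relatively ample. It is an isomorphism away from the centers. By $(*)$ it glues with $X^c$ to a model $X^*$. Put
\[
P_X=F+\sum S_j.
\]

The construction is canonical, so $G\times T$ acts on $X^*$. The properties characterizing $X^*$ descend under finite quotients, by \eqref{ram} and \cite[Proposition 5.20]{KM}. Hence $X^*/G=(X/G)^*$, and $F$ is the pullback of the corresponding divisor $\bar F$. Therefore
\[
\pi^*P_{X/G}=F+\sum e_jS_j,
\]
where $e_j$ is the order of the inertia group of $S_j$. The divisors $F,S_1,\dots,S_k$ have disjoint supports. By Lemma \ref{cont}(2), the perturbations $P_X$ and $\pi^*P_{X/G}$ give the same finite part. Now apply \eqref{mero}.
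\end{proof}

For a surface, $(*)$ says that there are no lc nodes, and the finite parts in Theorem \ref{higher} differ from the invariants of Definition \ref{def} by $\kappa_0\delta_G(P_X)$. It is the correction term that removes $(*)$ in dimension two. We have not found its analogue in higher dimensions.

\end{document}
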